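# Exact Bayesian inference for large Gaussian graphical models with spike-and-slab priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the posterior distribution of a sparse $p\times p$ precision matrix under the full Gaussian likelihood and a spike-and-slab prior on all graphs, decomposable or not. Existing guarantees for this posterior need more observations than variables, and larger problems are usually handled through quasi-likelihoods. We show that $n$ of order $\log p$ observations suffice.

When correlations decay faster than the graph grows, the posterior contracts at the minimax rate in the maximum and operator norms, with no condition on the smallest edge. It can also be sampled in polynomial time, provided that the edges near the detection threshold do not percolate. For independent edge weights with bounded densities this holds once $n$ is of order $\log^3p$. For graphs of any shape and strong signals, we prove selection consistency without an irrepresentability condition, and an efficient Bernstein–von Mises theorem for each entry.

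## 1. Introduction

Let $Z$ be an $n\times p$ data matrix with independent rows drawn from $\mathbf N(0,\Theta_\star^{-1})$, and set $\hat\Sigma=Z'Z/n$. We wish to infer $\Theta_\star$ and its graph $\delta_\star$. For a graph $\delta$, let $\mathbb M_\delta$ be the space of symmetric matrices whose off-diagonal entries vanish outside $\delta$. Give each edge prior odds $p^{-u}$ and a Gaussian slab of precision $\rho_1>0$, and give the diagonal an exponential prior of rate $\gamma\ge0$. The posterior distribution is then

$$
\Pi(\delta,\mathrm d\Theta\mid Z)\propto(\det\Theta)^{\frac n2}e^{-\frac n2\operatorname{tr}(\hat\Sigma\Theta)-\gamma\operatorname{tr}\Theta}\prod_{e\in\delta}\Big(p^{-u}\sqrt{\tfrac{\rho_1}{2\pi}}\,e^{-\frac{\rho_1}2\Theta_e^2}\Big)\mathbf 1_{\{0\prec\Theta\preceq\bar LI\}}\,\mathrm d\Theta,\qquad\Theta\in\mathbb M_\delta. \tag{1}
$$

The prior is the point-mass version of that of Wang (2015), with an upper bound $\bar L$ on the eigenvalues.

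Atchadé and Bhattacharyya (2019) avoid the full likelihood on computational grounds. Following Meinshausen and Bühlmann (2006) and Atchadé (2019), they use one regression quasi-posterior for each column. They prove selection consistency and a Bernstein–von Mises theorem under a strong signal assumption, and ask what happens when that assumption fails. Their separate quasi-posteriors do not define a distribution on symmetric positive definite matrices.

Much less is known about (1) when $p>n$. The usual contraction arguments, including the general theorems of Atchadé and Bhattacharyya, need $n$ to exceed the total number of non-zero parameters, which here is at least $p$. Thus Banerjee and Ghosal (2015) and Liu and Martin (2019) obtain the Frobenius rate $\sqrt{(p+|\delta_\star|)\log p/n}$. The full-likelihood results that allow $p\gg n$ rely on a factorization of the likelihood. They cover banded and decomposable graphs (Banerjee and Ghosal, 2014; Xiang et al., 2015; Lee and Cao, 2021) and directed graphs with a known order (Cao et al., 2019). For general graphs, rates of order $\sqrt{\log p/n}$ are known for point estimators (Ravikumar et al., 2011; Cai et al., 2011; Loh and Wainwright, 2017; Gan et al., 2019).

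On the computational side, Yang et al. (2016) and Kumar et al. (2025, 2026) give polynomial-time samplers for a single sparse regression. For graphical models, Sulem et al. (2025) bound the spectral gap of the update of one row given the others.

This paper treats (1) itself. With the parameters of the problem held fixed, the results are as follows.

- Suppose that correlations decay faster than the graph grows. If $n\ge C\log p$, the posterior is sparse and contracts at rate $\sqrt{\log p/n}$, whatever the sizes of the edges (Theorems 1 and 3).
- In the same setting it can be sampled in polynomial time, if the weak edges form clusters of at most logarithmic size (Theorem 2 and Corollary 6).
- For graphs of any shape with strong edges, it selects $\delta_\star$. If also $n\gg\log^2p$, its credible intervals for single entries are valid and efficient (Theorems 4 and 5).

To our knowledge these are the first contraction, selection and sampling guarantees for a full-likelihood posterior over non-decomposable graphs with $p\gg n$.

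The main tool is a tangent inequality for marginal likelihoods (Lemma 9). It compares an arbitrary graph with a repaired graph, at a cost that depends only on the edges that differ. The many parameters that the two graphs share cancel, and no Laplace approximation is needed.

Several other ideas are borrowed. Exponential weights go back to Combes and Thomas (1973), and their use for convex potentials to Helffer and Sjöstrand (1994). The linearization in Section A.4 follows Ravikumar et al. (2011). The splitting of rare weak signals into small components appears in Jin et al. (2014).

Section 2 gives the assumptions, posterior sparsity and the sampler. Section 3 treats contraction and selection, Section 4 the Gaussian approximation, and Section 5 examples. Proofs are in Appendix A, and the results we quote are stated in Appendix B.

### 1.1. Notation

A *pair* is an unordered $e=\{i,j\}$, with $i=j$ allowed. We write $\Theta_e=\Theta_{ij}$, and $E_e$ for the symmetric $0$–$1$ matrix supported on $e$. A graph is a set of off-diagonal pairs, and $\bar\delta$ is $\delta$ together with the diagonal pairs. The coordinates on $\mathbb M_\delta$ are $(\Theta_e)_{e\in\bar\delta}$.

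The norms $\|\cdot\|_{\max}$, $\|\cdot\|_{\rm op}$, $\|\cdot\|_F$ and $\|\cdot\|_{\infty\to\infty}$ are the largest absolute entry, the operator norm, the Frobenius norm and the largest absolute row sum. The Frobenius inner product is $\langle\cdot,\cdot\rangle$. We set $\Sigma_\star=\Theta_\star^{-1}$ and
$$\epsilon=\sqrt{\log p/n}.$$

The symbol $C_0$ denotes a constant bounded by a universal polynomial in $\bar L,s_\star,\rho_1,\rho_1^{-1},\gamma$, and in $\Lambda$ or $(V,e^\alpha,\alpha^{-1})$ as appropriate. These parameters are introduced below. The symbol $C$ may in addition depend polynomially on $u$. Both may change from line to line.

## 2. Main assumptions and posterior sparsity

**H1.** The graph $\delta_\star$ has maximum degree at most $s_\star$, and $L^{-1}I\preceq\Theta_\star\preceq LI$ for some $L\ge1$. Moreover $\bar L\ge3L$ and $n\le p^3$.

We combine H1 with one of two further conditions.

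**H2.** Every $D\in\mathbb M_{\delta_\star}$ satisfies $\|D\|_{\max}\le\Lambda\max_{e\in\bar\delta_\star}|(\Sigma_\star D\Sigma_\star)_e|$.

**H3.** Let $\operatorname{dist}_\star$ be the graph distance of $\delta_\star$. For some $\alpha>0$ and $V\ge1$,
$$
\max_k\sum_ie^{-\frac\alpha2\operatorname{dist}_\star(k,i)}\le V,\qquad(e^\alpha-1)\max_i\sum_{j\ne i}|\Theta_{\star,ij}|\le10^{-3}L^{-5}.
$$

**Remark.** H2 holds with $\Lambda$ equal to the parameter $\kappa_\Gamma$ of Ravikumar et al. (2011). Their irrepresentability condition is not assumed. H3 holds for every well-conditioned matrix on a graph of subexponential growth, and for every bounded-degree graph with sufficiently weak interactions (Section 5). Neither condition bounds the edges from below. $\square$

All theorems hold on the event
$$\mathcal E=\{\|\hat\Sigma-\Sigma_\star\|_{\max}\le7L\epsilon\}.$$
This event has probability at least $1-p^{-2}$ when $n\ge49\log p$. Indeed, each entry of $\hat\Sigma$ is a combination of at most two $\chi^2_n$ variables, and $\mathbb P(|\chi_n^2/n-1|>x)\le2e^{-nx^2/8}$ for $x\le1$.

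Each theorem asserts that there are constants $C_0$ and $C$ such that its conclusion holds whenever
$$
u\ge C_0,\qquad n\ge C\log p. \tag{2}
$$
With this $C$, we call an edge $e\in\delta_\star$ *critical* if $|\Theta_{\star,e}|\le C\epsilon$.

**Theorem 1.** *Assume H1, H3 and (2). On $\mathcal E$, the following hold together with posterior probability at least $1-p^{-2}$.*

1. *The graph $\delta$ has maximum degree at most $C$.*
2. *It contains every edge of $\delta_\star$ that is not critical.*
3. *Each edge of $\delta\setminus\delta_\star$ has both endpoints within distance $C$, in $\delta_\star$, of some critical edge.*

*Proof.* See Section A.2. $\square$

Posterior uncertainty about the graph is therefore confined to the neighborhoods of critical edges. There may be many more than $n$ such edges.

### 2.1. Implications for Markov chain Monte Carlo sampling

Theorem 1 suggests a block Gibbs sampler with one block for each group of nearby weak edges. The algorithm is given the parameters in H1 and H3. It uses
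$$b=A\epsilon,\qquad K=C_1b,\qquad R=2\log A,\qquad R_2=2\log(C_2\log^2p),$$
where the constants $A,C_1,C_2$ are fixed in the proofs.

**Algorithm 1.**

**(Step 1)** Set $B=L\sqrt{s_\star+1}$ and $t=7L\epsilon$. For each $j$, minimize $\|\beta\|_1$ subject to $\|\hat\Sigma\beta-\mathbf e_j\|_\infty\le Bt$, as in Cai et al. (2011). Average the matrix of solutions with its transpose, and set to zero the off-diagonal entries of size at most $2B^2t$. Call the result $\Theta^\circ$, its graph $\delta^\circ$, and its graph distance $\operatorname{dist}^\circ$.

**(Step 2)** Define metrics on vertices and on pairs by
$$
d(i,j)=\min\{\alpha\operatorname{dist}^\circ(i,j),\,2\log p\},\qquad d(\{k,l\},\{i,j\})=\min\{d(k,i)+d(l,j),\ d(k,j)+d(l,i)\}.
$$
Let $\mathcal W=\{e\in\delta^\circ:|\Theta^\circ_e|<b\}$ and $\mathcal S=\delta^\circ\setminus\mathcal W$. Let $\mathcal N$ be the set of off-diagonal $e\notin\mathcal S$ with $d(e,\mathcal W)\le R$. Join two edges of $\mathcal W$ when their distance is at most $R_2$. For each connected class, the elements of $\mathcal N$ within distance $R$ of that class form a *block*. Let $N$ be the number of blocks, and set
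$$\mathcal B=\{\Theta\in\mathbb M_{\mathcal S\cup\mathcal N}:\|\Theta-\Theta^\circ\|_{\max}\le K\}.$$

**(Step 3)** Start from $\delta=\mathcal S$. Repeat the following $\lceil2N\log(Np^2)\rceil$ times (not at all if $N=0$). Choose a block uniformly, and redraw the edges of $\delta$ in that block from their conditional law under $\Pi(\cdot\mid Z,\Theta\in\mathcal B)$, with $\Theta$ integrated out.

**(Step 4)** Draw $\Theta$ from $\Pi(\cdot\mid Z,\delta,\Theta\in\mathcal B)$, and return $(\delta,\Theta)$. $\square$

Steps 3 and 4 require only the approximate integration and sampling of log-concave functions on cubes.

Call two critical edges *neighbors* if they have endpoints at distance at most $\alpha^{-1}\log(C\log^2p)$ in $\delta_\star$. Let $r_\star$ be the size of the largest connected class of critical edges.

**Theorem 2.** *Assume H1, H3, (2), and $r_\star\le\log p$. On $\mathcal E$, Algorithm 1 can be carried out in $2^{Cr_\star}p^{O(1)}$ arithmetic operations, with an output whose law is within total variation distance $1/p$ of $\Pi(\cdot\mid Z)$. The exponent $O(1)$ is absolute.*

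*Proof.* See Section A.3. $\square$

The target is the unrestricted posterior (1), and no warm start is assumed. For fixed parameters the running time is polynomial in $p$.

## 3. Contraction rate and model selection consistency

**Theorem 3.** *Assume H1, H3 and (2). On $\mathcal E$,*
$$
\Pi\Big(\|\Theta-\Theta_\star\|_{\infty\to\infty}>C\sqrt{\tfrac{\log p}n}\ \Big|\ Z\Big)\le p^{-2}.
$$

*Proof.* See Section A.2. $\square$

For symmetric matrices this norm dominates the operator and maximum norms. For fixed parameters the rate is minimax in all three, since it is already needed for diagonal matrices.

If no edge is critical, Theorem 1 gives exact selection. In that case the restriction on the shape of the graph can be dropped.

**Theorem 4.** *Assume H1, H2, (2), and $\min_{e\in\delta_\star}|\Theta_{\star,e}|\ge C\epsilon$. On $\mathcal E$,*
$$
\Pi\big(\delta=\delta_\star,\ \|\Theta-\Theta_\star\|_{\infty\to\infty}\le C\epsilon\ \big|\ Z\big)\ge1-p^{-2}.
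$$

*Proof.* See Section A.4. $\square$

No procedure can recover the graph from signals of smaller order than $\epsilon$ (Wang et al., 2010).

## 4. Posterior approximations

Let $c_e=2$ for off-diagonal pairs and $c_e=1$ for diagonal pairs. In the model with known graph $\delta_\star$, the Fisher information of one observation and the average score are
$$
\Gamma_{ef}=\tfrac12\operatorname{tr}(\Sigma_\star E_e\Sigma_\star E_f),\qquad S_e=\tfrac{c_e}2(\Sigma_\star-\hat\Sigma)_e,\qquad e,f\in\bar\delta_\star.
$$
Set $\tilde\Theta_e=\Theta_{\star,e}+(\Gamma^{-1}S)_e$ and $v_e=(\Gamma^{-1})_{ee}$. Then $\tilde\Theta_e$ has mean $\Theta_{\star,e}$ and variance $v_e/n$, which is the Cramér–Rao bound when the graph is known.

**Theorem 5.** *Under the assumptions of Theorem 4, on $\mathcal E$,*
$$
\max_{e\in\bar\delta_\star}\big\|\Pi(\Theta_e\in\cdot\mid Z)-\mathbf N(\tilde\Theta_e,v_e/n)\big\|_{\rm tv}\le\frac{C\log p}{\sqrt n}.
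$$
*Consequently, the coverage of an equal-tailed credible interval for $\Theta_e$, $e\in\bar\delta_\star$, differs from its nominal level by at most $C\log p/\sqrt n$.*

*Proof.* See Section A.5. $\square$

## 5. Examples

### 5.1. Graphs of subexponential growth

Under H1, the off-diagonal row sums of $\Theta_\star$ are at most $L\sqrt{s_\star}$. The second condition in H3 therefore holds with $\alpha=10^{-4}L^{-6}s_\star^{-1/2}$. The first then holds with $V$ independent of $p$ whenever the balls of $\delta_\star$ grow subexponentially, uniformly in $p$. This covers cycles, banded graphs, lattices of any fixed dimension and their subgraphs, at any condition number. The vertices need not be labeled in any particular order.

### 5.2. Arbitrary graphs with weak interactions

For any graph of degree at most $s_\star$, take $e^{\alpha/2}=2s_\star$ and $V=2$. Then H3 holds if the off-diagonal row sums are at most $(4000L^5s_\star^2)^{-1}$.

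### 5.3. Generic edge weights

**Corollary 6.** *Fix a graph $\delta_\star$. Draw the entries $\Theta_{\star,e}$, $e\in\delta_\star$, independently from densities bounded by $M\ge1$, in such a way that H1 and H3 hold almost surely. Suppose that $u\ge C_0$ and $n\ge CM^2\log^3p$. Then, with probability at least $1-2p^{-2}$, Algorithm 1 samples (1) within total variation distance $1/p$ in time $p^{C}$.*

*Proof.* See Section A.6. $\square$

The weights need not follow the prior. For instance, take the square lattice with unit diagonal and weights uniform on $[-w,w]$, where $w<1/4$. The smallest weight is of order $1/p$, so a strong signal assumption would require $n$ of order $p^2\log p$. Corollary 6 needs only $n$ of order $\log^3p$, although the number of critical edges is then of order $p/\log p$.

**Remark.** We do not treat weak edges together with strong interactions on graphs of exponential growth. Nor do we treat sampling when the critical edges percolate. The constants have not been optimized, and Theorem 2 is a complexity bound, not a tuned implementation. $\square$

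## Appendix A. Proofs of the main results

We fix data in $\mathcal E$. Since $C\log p\le n\le p^3$, enlarging $C$ in (2) makes $p$ and $1/\epsilon$ larger than any constant chosen earlier. We use this without further comment.

### A.1. Some preliminary lemmas

On $\mathcal D=\{0\prec\Theta\preceq\bar LI\}$ define
$$
U(\Theta)=\frac n2\big(\operatorname{tr}(\hat\Sigma\Theta)-\log\det\Theta\big)+\frac{\rho_1}4\|\Theta_{\rm off}\|_F^2+\gamma\operatorname{tr}\Theta,
$$
where $\Theta_{\rm off}$ is the off-diagonal part. Set $U=+\infty$ outside $\mathcal D$. The matrix gradient of $U$ is
$$
G(\Theta)=\frac n2(\hat\Sigma-\Theta^{-1})+\frac{\rho_1}2\Theta_{\rm off}+\gamma I,
$$
so that $\partial_eU=c_eG_e$. The Hessian of $-\log\det$ in direction $D$ is $\operatorname{tr}(\Theta^{-1}D\Theta^{-1}D)$. Hence
$$
U-\frac\kappa2\|\cdot\|_F^2\ \text{ is convex},\qquad\kappa=\frac n{2\bar L^2}. \tag{3}
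$$
In particular $U$ is $\kappa$-strongly convex in the coordinates $(\Theta_e)$. Finally,
$$
\Pi(\delta\mid Z)\propto z^{|\delta|}m(\delta),\qquad m(\delta)=\int_{\mathbb M_\delta}e^{-U},\qquad z=p^{-u}\sqrt{\rho_1/2\pi}\in[p^{-u-1},p^{-u+1}].
$$

**Lemma 7.** *If $\delta$ and $M$ are disjoint graphs, then*
$$
m(\delta)\le p^{6|M|}\int_{\mathbb M_{\delta\cup M}}\mathbf 1\{|\Theta_e|\le p^{-5}\text{ for all }e\in M\}\,e^{-U}.
$$

*Proof.* For $y\in\mathbb R^M$ let $\psi(y)=\log\int_{\mathbb M_\delta}e^{-U(\Theta+\sum y_eE_e)}\mathrm d\Theta$. This function is concave by Fact B1.

On $\mathcal D$ we have $-U\le\frac{np}2\log\bar L$, and all entries are at most $\bar L$ in size. Hence $\psi(0)\le C_0p^4$.

The matrices $I+\frac12E_e+D$, with $D\in\mathbb M_\delta$ and $\|D\|_{\max}\le1/(4p)$, have spectrum in $[1/4,7/4]$. They satisfy $U\le C_0p^4$, and they fill a volume of at least $(2p)^{-p^2}$. Hence $\psi(\frac12\mathbf 1_e)\ge-C_0p^4$.

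Any $y\in[0,p^{-5}]^M$ is a convex combination of $0$ and the points $\frac12\mathbf 1_e$, the latter with weights $2y_e$. Therefore $\psi(y)\ge\psi(0)-4C_0|M|/p\ge\psi(0)-|M|$. Integrate over such $y$. $\square$

Recall that $b=A\epsilon$ and $K=C_1b$. We take $A\ge1$ and $C_1\ge50\bar L$. The constant $C_1$ will be of type $C_0$, and $A$ will equal $C_0\sqrt u$.

A *frame* consists of disjoint graphs $\mathcal S,\mathcal N$ and a matrix $\Theta^\circ\in\mathbb M_{\mathcal S\cup\mathcal N}$ with two properties:

- $|\Theta^\circ_e|\ge b$ on $\mathcal S$, and $|\Theta^\circ_e|<b$ on $\mathcal N$.
- Every $\Theta\in\mathbb M_{\mathcal S\cup\mathcal N}$ with $\|\Theta-\Theta^\circ\|_{\max}\le2K$ has spectrum in $[1/(2L),2L]$.

Given a frame, define $\mathcal B$ as in Algorithm 1. Call $\delta$ *admissible* if $\mathcal S\subseteq\delta\subseteq\mathcal S\cup\mathcal N$. For such $\delta$, the set $\mathcal B\cap\mathbb M_\delta$ is a cube of half-width $K$ in the interior of $\mathcal D$.

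Let $m_{\mathcal B}(\delta)$ be the integral of $e^{-U}$ over this cube, and let $\mu_\delta$ be the corresponding probability measure. Write $\bar\Theta^\delta$ and $\bar G^\delta$ for the means of $\Theta$ and $G(\Theta)$ under $\mu_\delta$.

**Lemma 8.** *Let $\delta$ be admissible. Let $\mu$ have density proportional to $e^{-\Phi}$ on $\mathcal B\cap\mathbb M_\delta$, with $\Phi$ smooth and $\kappa$-strongly convex. Let $a=\max_{e\in\bar\delta}|\mathbb E_\mu\Theta_e-\Theta^\circ_e|$.*

1. *If $a\le K/4$, the concentric cube of half-width $K/2$ has mass at least $1-p^{-28}$.*
2. *If $a\le K/2$, then for every Lipschitz function $h$ and every $e\in\bar\delta$,*
$$|\mathbb E_\mu[h\,\partial_e\Phi]-\mathbb E_\mu\partial_eh|\le p^{-20}\|h\|_\infty.$$

*Proof.* By Fact B2, a given coordinate deviates from its mean by more than $K/4$ with probability at most $2e^{-\kappa K^2/32}\le p^{-30}$. A union bound gives the first claim.

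For the second, let $f$ be the density of $\Theta_e-\Theta^\circ_e$. It is log-concave on $[-K,K]$. The interval $[-3K/4,3K/4]$ has mass at least $1-p^{-30}$, so $f\ge1/(3K)$ at some point of it. By log-concavity, $f\ge\min\{1/(3K),f(K)\}$ on $[3K/4,K]$. That interval has mass at most $p^{-30}$, which forces $f(K)\le4p^{-30}/K$. The same bound holds at $-K$.

Integration by parts in $\Theta_e$ leaves a boundary term of size at most $\|h\|_\infty(f(K)+f(-K))$. Since $K\ge p^{-3/2}$, the claim follows. $\square$

The next lemma bounds an integral over all of $\mathcal D$ using only first moments on a small cube.

**Lemma 9.** *Let $\delta$ be admissible, with $|\bar\Theta^\delta_e-\Theta^\circ_e|\le K/4$ for all $e\in\bar\delta$. Let $Y$ be any symmetric matrix vanishing on $\bar\delta$. Let $\tau\in\mathbb R^{\bar\delta}$, and write $\tau\cdot\Theta=\sum_e\tau_e\Theta_e$. Then*
$$
\int_{\mathbb M_\delta}e^{-U(\Theta+Y)-\tau\cdot\Theta}\,\mathrm d\Theta\le(1+p^{-10})\,m_{\mathcal B}(\delta)\exp\Big(-\langle\bar G^\delta,Y\rangle-\frac\kappa2\|Y\|_F^2-\tau\cdot\bar\Theta^\delta+\frac{\|\tau\|_2^2}{2\kappa}\Big).
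$$

*Proof.* Consider
$$
\Phi(\Theta,t)=U(\Theta+tY)-\frac\kappa2t^2\|Y\|_F^2+t\,\tau\cdot\Theta+\frac{t^2\|\tau\|_2^2}{2\kappa}.
$$
The supports of $\Theta$ and $Y$ are disjoint. So $\Phi$ is the sum of three terms: the convex function (3) evaluated at $\Theta+tY$, the term $\frac\kappa2\sum_{e\in\delta}\Theta_e^2$, and the term $\frac\kappa2\sum_{e\in\bar\delta}(\Theta_e+t\tau_e/\kappa)^2$. Hence $\Phi$ is jointly convex.

Let $Q_s=\{\Theta\in\mathbb M_\delta:|\Theta_e-\Theta_e^\circ|\le sK\text{ for }e\in\bar\delta\}$. The set $\{(\Theta,s):\Theta\in Q_s\}$ is convex. By Fact B1, the function
$$\varphi(s,t)=\log\int_{Q_s}e^{-\Phi(\Theta,t)}\,\mathrm d\Theta$$
is concave in $(s,t)$. It is differentiable at $(1,0)$, because $Q_2$ lies in the interior of $\mathcal D$. At that point,
$$\varphi(1,0)=\log m_{\mathcal B}(\delta),\qquad\partial_t\varphi(1,0)=-\langle\bar G^\delta,Y\rangle-\tau\cdot\bar\Theta^\delta.$$
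Concavity in $s$ and Lemma 8 give
$$0\le\partial_s\varphi(1,0)\le2\big(\varphi(1,0)-\varphi(\tfrac12,0)\big)\le4p^{-28}.$$

For $s=p^2$ we have $sK\ge2\bar L$, so $Q_s$ contains every $\Theta\in\mathbb M_\delta$ with $\Theta+Y\in\mathcal D$. Bounding $\varphi(p^2,1)$ by the tangent plane at $(1,0)$ gives the result. $\square$

**Proposition 10.** *Suppose that a frame satisfies the following conditions for some $c\ge1$.*

- **(P1)** *For all admissible $\delta$ and all $e\in\bar\delta$, $|\bar\Theta^\delta_e-\Theta^\circ_e|\le K/4$.*
- **(P2)** *For all admissible $\delta$ and all off-diagonal $e\notin\mathcal S\cup\mathcal N$, $|\bar G^\delta_e|\le cn\epsilon$.*
- **(P3)** *Each $e\in\mathcal S$ has a set $\mathcal W_e\subseteq\mathcal N$, of size at most $c$, such that $|\bar\Theta^\delta_e-\Theta^\circ_e|\le b/4$ for all admissible $\delta\supseteq\mathcal W_e$.*

*Suppose also that $u\ge2c^2\bar L^2+6$ and $A^2\ge8\bar L^2\{(u+7)(1+c)+c+6\}$. Then*
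$$\Pi(\delta\text{ admissible},\ \Theta\in\mathcal B\mid Z)\ge1-p^{-2}.$$

*Proof.* Given any graph $\delta$, define
$$
F=\delta\setminus(\mathcal S\cup\mathcal N),\qquad M=\mathcal S\setminus\delta,\qquad M'=\bigcup_{e\in M}\mathcal W_e\setminus\delta,\qquad\delta_0=(\delta\setminus F)\cup M\cup M'.
$$
The repaired graph $\delta_0$ is admissible, and it contains $\mathcal W_e$ for each $e\in M$.

Let $\tau_e=\frac12\kappa b\operatorname{sign}(\Theta_e^\circ)$ on $M$, and $\tau_e=0$ elsewhere. If $|\Theta_e|\le p^{-5}$ on $M$, then $\tau\cdot\Theta\le|M|$. Lemma 7, applied with $M\cup M'$, therefore gives
$$
m(\delta)\le p^{6(|M|+|M'|)}\exp(|M|)\int_{\mathbb R^F}\int_{\mathbb M_{\delta_0}}\exp\Big(-U\big(\Theta+\textstyle\sum_{e\in F}y_eE_e\big)-\tau\cdot\Theta\Big)\,\mathrm d\Theta\,\mathrm dy.
$$

Apply Lemma 9 to the inner integral. By (P3), each $e\in M$ contributes to the exponent at most
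$$-\tfrac38\kappa b^2+\tfrac18\kappa b^2=-\frac{A^2\log p}{8\bar L^2}.$$
By (P2), each $e\in F$ contributes the factor
$$\int\exp\big(-2\bar G^{\delta_0}_ey-\kappa y^2\big)\,\mathrm dy=\sqrt{\pi/\kappa}\,\exp\big((\bar G^{\delta_0}_e)^2/\kappa\big)\le p^{2c^2\bar L^2}.$$

Now $|\delta|=|\delta_0|+|F|-|M|-|M'|$ and $|M'|\le c|M|$. The conditions on $u$ and $A$ give
$$
\frac{\Pi(\delta\mid Z)}{\Pi(\delta_0\mid Z)}\le2\big(zp^{2c^2\bar L^2}\big)^{|F|}\Big(p^{(u+7)(1+c)+1-A^2/(8\bar L^2)}\Big)^{|M|}\le2\,p^{-5(|F|+|M|)}\,2^{-c|M|}.
$$

The tuple $(\delta_0,F,M,M')$ determines $\delta$. Given $M$, there are at most $2^{c|M|}$ choices of $M'$. A graph is inadmissible exactly when $F\cup M\neq\emptyset$. Summing, we obtain
$$\Pi(\delta\text{ inadmissible}\mid Z)\le2\big((1+p^{-5})^{p^2}-1\big)\le4p^{-3}.$$

Finally, Lemma 9 with $Y=0$ and $\tau=0$ shows that $m(\delta)\le(1+p^{-10})m_{\mathcal B}(\delta)$ for every admissible $\delta$. The two bounds together prove the claim. $\square$

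In both applications below, $c$ is a constant of type $C_0$ that does not depend on $A$. The choices of $u$ and $A$ are therefore not circular.

### A.2. Proof of Theorems 1 and 3

**The frame.** We use the objects built in Algorithm 1. Each column of $\Theta_\star$ has $\ell_1$ norm at most $B$, and so is feasible in Step 1. The solution $\beta$ therefore satisfies $\|\beta\|_1\le B$ and $\|\Sigma_\star\beta-\mathbf e_j\|_\infty\le2Bt$. Multiplying by $\Theta_\star$ shows that its entrywise error is at most $2B^2t$. After thresholding,
$$
\delta^\circ\subseteq\delta_\star,\qquad\|\Theta^\circ-\Theta_\star\|_{\infty\to\infty}\le C_0\epsilon,\qquad\|G(\Theta^\circ)\|_{\max}\le C_0n\epsilon. \tag{4}
$$
The last bound uses $\|(\Theta^\circ)^{-1}-\Sigma_\star\|_{\rm op}\le2L^2\|\Theta^\circ-\Theta_\star\|_{\rm op}$.

Since $\operatorname{dist}^\circ\ge\operatorname{dist}_\star$, H3 gives, with $V_1=V+1$,
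$$
\sum_ie^{-d(k,i)/2}\le V_1,\qquad\sum_fe^{-d(e,f)/2}\le V_1^2. \tag{5}
$$
Every $\{i,j\}\in\mathcal S\cup\mathcal N$ has $d(i,j)\le R+\alpha$. By (5), the graph $\mathcal S\cup\mathcal N$ has degree at most $V_1e^{(R+\alpha)/2}\le C$. So every $\Theta\in\mathbb M_{\mathcal S\cup\mathcal N}$ with $\|\Theta-\Theta^\circ\|_{\max}\le2K$ satisfies $\|\Theta-\Theta_\star\|_{\infty\to\infty}\le C\epsilon$. Hence $(\mathcal S,\mathcal N,\Theta^\circ)$ is a frame.

**Weighted norms.** Let $W_k=\operatorname{diag}(e^{-d(k,i)})_i$. For a pair $e=\{k,l\}$, define on symmetric matrices
$$\langle X,Y\rangle_e=\langle W_kXW_l,W_kYW_l\rangle,\qquad\|X\|_e^2=\langle X,X\rangle_e.$$
Then $|X_e|\le\|X\|_e$. If $X$ is supported on a set $F$ of pairs, (5) gives
$$
\|X\|_e\le V_1\|X\|_{\max}\exp\big(-d(e,F)/2\big). \tag{6}
$$

**Lemma 11.** *For $\Theta,\Theta'\in\mathcal B$, with $D=\Theta-\Theta'$, and for every pair $e$,*
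$$
\langle G(\Theta)-G(\Theta'),D\rangle_e\ge\frac n{12L^2}\|D\|_e^2,\qquad\|G(\Theta)-G(\Theta')\|_e\le5L^2n\|D\|_e.
$$

*Proof.* Conjugation by $W_k^{\pm1}$ changes the entry $(i,j)$ by a relative amount of at most $e^{d(i,j)}-1$. Bounding the operator norm by row and column sums, H3 and (4) give, for $\Theta\in\mathcal B$,
$$\|W_k^{\pm1}\Theta W_k^{\mp1}-\Theta\|_{\rm op}\le10^{-3}L^{-5}+C\epsilon\le\eta:=2\cdot10^{-3}L^{-5}.$$

Write $\Sigma=\Theta^{-1}$ and $\Sigma'=(\Theta')^{-1}$. Both have spectrum in $[1/(2L),2L]$. Set $P=W_k\Sigma'W_k^{-1}$ and $Q=W_l^{-1}\Sigma W_l$. By the resolvent identity, $P$ and $Q$ have norm at most $3L$, and they lie within $6L^2\eta$ of $\Sigma'$ and $\Sigma$ respectively.

We have
$$G(\Theta)-G(\Theta')=\tfrac n2\Sigma'D\Sigma+\tfrac{\rho_1}2D_{\rm off}.$$
With $\tilde D=W_kDW_l$, we also have $W_k\Sigma'D\Sigma W_l=P\tilde DQ$, and
$$
\langle P\tilde DQ,\tilde D\rangle\ge\Big(\frac1{4L^2}-30L^3\eta\Big)\|\tilde D\|_F^2\ge\frac{\|\tilde D\|_F^2}{6L^2},\qquad\|P\tilde DQ\|_F\le9L^2\|\tilde D\|_F.
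$$
The term in $\rho_1$ is non-negative in the first inequality of the lemma. In the second it is absorbed, because $n\ge\rho_1$. $\square$

Let $J$ be a set of coordinates of $\mathbb M_{\mathcal S\cup\mathcal N}$, and let $\Xi\in\mathcal B$ agree with $\Theta^\circ$ on $J$. Write $\mathbb E_{J,\Xi}$ for expectation under the density proportional to $e^{-U}$ on the matrices of $\mathcal B$ that agree with $\Xi$ outside $J$.

**Lemma 12.** *For every pair $e$,*
$$
|\mathbb E_{J,\Xi}\Theta_e-\Theta^\circ_e|+\frac1n|\mathbb E_{J,\Xi}G_e|\le C_0\big(\epsilon+\|\Xi-\Theta^\circ\|_e\big). \tag{7}
$$
*If $\Xi'$ is another such matrix, then*
$$
|\mathbb E_{J,\Xi}G_e-\mathbb E_{J,\Xi'}G_e|\le C_0n\|\Xi-\Xi'\|_e. \tag{8}
$$
*Here $C_0$ does not depend on $A$ or $C_1$.*

*Proof.* Let $e=\{k,l\}$. For $f=\{i,j\}$, let $\omega_f$ be the average of $\exp(-2d(k,i)-2d(l,j))$ over the two orderings of $f$. Then
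$$\langle X,Y\rangle_e=\sum_f\omega_fc_fX_fY_f,\qquad\sum_f\omega_f\le V_1^2.$$

*Proof of (7).* Put $D=\Theta-\Xi$, which is supported on $J$. For $f\in J$, the coordinate $D_f$ ranges over $[-K,K]$. Integration by parts gives $\mathbb E[D_f\,\partial_fU]\le1$, since the boundary term has a favorable sign. Hence $\mathbb E\langle G(\Theta),D\rangle_e\le V_1^2$, and Lemma 11 yields
$$
\frac n{12L^2}\mathbb E\|D\|_e^2\le V_1^2+\|G(\Xi)\|_e\,\mathbb E\|D\|_e.
$$
By (4), (6) and Lemma 11, $\|G(\Xi)\|_e\le C_0n(\epsilon+\|\Xi-\Theta^\circ\|_e)$. Since $n^{-1/2}\le\epsilon$, we obtain
$$\mathbb E\|\Theta-\Theta^\circ\|_e\le C_0(\epsilon+\|\Xi-\Theta^\circ\|_e).$$
One more application of Lemma 11 bounds $\mathbb E\|G(\Theta)\|_e$. This proves (7).

*Proof of (8).* The two measures live on the same cube in the coordinates $J$. Run their stationary reflected Langevin diffusions $\Theta_t,\Theta_t'$ with the same Brownian motion (Fact B3). Write $\Theta_t-\Theta_t'=X_t+Y$, where $X_t$ is supported on $J$ and $Y=\Xi-\Xi'$ is supported outside $J$.

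Reflection acts coordinatewise, and it never increases $|X_{t,f}|$. Put $\Delta_t=G(\Theta_t)-G(\Theta_t')$. In integrated form, Lemma 11 gives
$$
\frac{\mathrm d}{\mathrm dt}\,\frac12\sum_{f\in J}\omega_fX_{t,f}^2\le-\langle\Delta_t,X_t+Y\rangle_e+\langle\Delta_t,Y\rangle_e\le-\frac n{24L^2}\|X_t\|_e^2+C_0n\|Y\|_e^2.
$$
The sum on the left lies between $\frac12\|X_t\|_e^2$ and $\|X_t\|_e^2$. Therefore $\limsup_t\|X_t\|_e\le C_0\|Y\|_e$, and so $\limsup_t|\Delta_{t,e}|\le C_0n\|Y\|_e$. Take expectations and use stationarity and bounded convergence. $\square$

**Conclusion.** For admissible $\delta$, the measure $\mu_\delta$ corresponds to $J=\bar\delta$, with $\Xi$ equal to $\Theta^\circ$ except that the entries in $\mathcal W\setminus\delta$ are set to zero. By (6) and (7), there is a constant $c_0\ge1$ of type $C_0$ such that, for every pair $e$,
$$
|\bar\Theta^\delta_e-\Theta^\circ_e|+\frac1n|\bar G^\delta_e|\le c_0\Big(\epsilon+b\exp\big(-d(e,\mathcal W\setminus\delta)/2\big)\Big).
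$$
We now check the conditions of Proposition 10.

- (P1) holds if $C_1\ge8c_0$.
- If $e\notin\mathcal S\cup\mathcal N$ is off-diagonal, then $d(e,\mathcal W)>R$, and $b\exp(-R/2)=\epsilon$. So (P2) holds with constant $2c_0$.
- Let $\mathcal W_e=\{f\in\mathcal W:d(e,f)\le2\log(8c_0)\}$. By (5) this set has at most $8c_0V_1^2$ elements. Then (P3) holds if $A\ge8c_0$.

So Proposition 10 applies with $c=8c_0V_1^2$, $u\ge C_0$ and $A=C_0\sqrt u$.

Suppose that $\delta$ is admissible and $\Theta\in\mathcal B$. Then $\delta$ has degree at most $C$, and $\|\Theta-\Theta_\star\|_{\infty\to\infty}\le C\epsilon$. By (4), every non-critical edge lies in $\mathcal S$, and every edge of $\mathcal W$ is critical. An edge of $\delta\setminus\delta_\star$ lies in $\mathcal N$. As $R<2\log p$, its endpoints are within graph distance $R/\alpha$ of an edge of $\mathcal W$. Both theorems follow. $\square$

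### A.3. Proof of Theorem 2

Let $\Pi^{\mathcal B}$ be the posterior conditioned on $\delta$ being admissible and $\Theta\in\mathcal B$. By Section A.2, it is within total variation distance $p^{-2}$ of $\Pi(\cdot\mid Z)$. Its law of $\delta$ is proportional to $z^{|\delta|}m_{\mathcal B}(\delta)$. It suffices to sample $\Pi^{\mathcal B}$.

**Block sizes.** Two edges of $\mathcal W$ joined in Step 2 have endpoints at $d$-distance at most $R_2/2<2\log p$. They are therefore neighboring critical edges, provided the constant $C$ in that definition is at least $C_2$. So each class has at most $r_\star$ edges. By (5), each block has at most $V_1^2Ar_\star\le Cr_\star$ pairs.

Take $C_2\ge A^2$. The blocks $B_1,\dots,B_N$ then partition $\mathcal N$, and distinct blocks are at distance greater than $R_2-2R$.

**Interaction between blocks.** Fix $a\ne a'$, and fix $\delta$ on all the other blocks. Let $J$ consist of the diagonal, $\mathcal S$, and the edges of $\delta$ in those other blocks.

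Let $y$ and $y'$ be values of the coordinates in $B_a$ and $B_{a'}$ that are allowed by $\mathcal B$. Zero is an allowed value. Let $\Psi(y,y')$ be the logarithm of the integral of $e^{-U}$ over the coordinates $J$ in $\mathcal B$, with $y,y'$ held fixed and all remaining coordinates equal to zero.

For $e\in B_a$, the derivative $\partial_e\Psi$ is $-2$ times the corresponding mean of $G_e$. Also $\|E_f\|_e\le\sqrt2\exp(-d(e,f))$, and all entries of $y,y'$ have size at most $2K$. Hence (8) gives
$$
|\partial_e\Psi(y,y')-\partial_e\Psi(y,0)|\le C_0nK\sum_{f\in B_{a'}}\exp(-d(e,f)).
$$
Integrate from $0$ to $y$, and use $nK^2\le C\log p$. We obtain
$$
|\Psi(y,y')-\Psi(y,0)-\Psi(0,y')+\Psi(0,0)|\le\eta_{aa'}:=C\log p\sum_{e\in B_a,\,f\in B_{a'}}\exp(-d(e,f)).
$$

The joint weight of $(\delta\cap B_a,\delta\cap B_{a'})$ is the integral of $e^\Psi$ against a product of two measures, one determined by each subset. It therefore factorizes up to a factor $\exp(\pm\eta_{aa'})$. Consequently, changing $\delta\cap B_{a'}$ changes the conditional law of $\delta\cap B_a$ by at most $4\eta_{aa'}$ in total variation.

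By (5) and $r_\star\le\log p$,
$$
\sum_{a\ne a'}4\eta_{aa'}\le C\log p\,|B_{a'}|\,V_1^2\exp\big(-(R_2-2R)/2\big)\le\frac C{C_2}.
$$
The constant $C$ here does not depend on $C_2$. We choose $C_2$ so that this sum is at most $1/2$.

**Mixing.** Couple two copies of Step 3 that differ in one block, using the same chosen block and an optimal coupling of the updates. After one step, the expected number of differing blocks is at most $1-1/(2N)$. By path coupling (Bubley and Dyer, 1997), the distance to stationarity after $T$ steps is at most $N\exp(-T/(2N))$, from any starting point. For the $T$ used in Step 3 this is at most $p^{-2}$.

**Cost.** Step 1 consists of $p$ linear programs. Each update in Step 3 needs at most $2^{Cr_\star}$ values of $m_{\mathcal B}$. On each cube, $U$ is convex and $|\partial_eU|\le C_0n$. So Fact B4 applies to these integrals and to Step 4.

Use accuracy and failure probability $2^{-Cr_\star}p^{-6}$ in each call. There are at most $p^3$ updates, so the accumulated error is at most $p^{-2}$. The total error is at most $3p^{-2}\le1/p$, and the total cost is $2^{Cr_\star}p^{O(1)}$. $\square$

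### A.4. Proof of Theorem 4

Use the frame $\Theta^\circ=\Theta_\star$, $\mathcal S=\delta_\star$, $\mathcal N=\emptyset$, with $C_1=50\bar L$. The signal condition gives $|\Theta_{\star,e}|\ge b$ on $\delta_\star$, and the spectral condition follows from the degree bound. The only admissible graph is $\delta_\star$.

Put $G_\star=G(\Theta_\star)$, so that $\|G_\star\|_{\max}\le C_0n\epsilon$. For $\Theta=\Theta_\star+D\in\mathcal B$,
$$
G(\Theta)-G_\star=\frac n2\Sigma_\star D\Sigma_\star+\mathcal R,\qquad\mathcal R=-\frac n2\Sigma_\star D\Sigma_\star D\Theta^{-1}+\frac{\rho_1}2D_{\rm off}. \tag{9}
$$
Since $\|D\|_{\rm op}\le(s_\star+1)K$,
$$
\|\mathcal R\|_{\max}\le C\log p\le n\epsilon. \tag{10}
$$

We locate the mean of $\mu_{\delta_\star}$ by a continuity argument. For $t\in(0,1]$, let $\mathbb E_t$ be expectation under the density on $\mathcal B$ proportional to $e^{-U_t}$, where
$$U_t=t^{-1}\big(U-\langle G_\star,\cdot\rangle\big)+\langle G_\star,\cdot\rangle.$$
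Each $U_t$ is $\kappa$-strongly convex, and $U_1=U$. The matrix $\bar D_t=\mathbb E_t\Theta-\Theta_\star$ is continuous in $t$. It tends to $0$ as $t\downarrow0$, because $\Theta_\star$ is the unique minimizer of $U-\langle G_\star,\cdot\rangle$ on $\mathcal B$.

Suppose that $\|\bar D_t\|_{\max}\le K/2$. Lemma 8 with $h=1$ gives, for $e\in\bar\delta_\star$,
$$|\mathbb E_t(G-G_\star)_e|\le t\big(1+|G_{\star,e}|\big)\le C_0n\epsilon.$$
By (9), (10) and H2, it follows that $\|\bar D_t\|_{\max}\le C_0\epsilon$, with $C_0$ independent of $A$. Take $A\ge4C_0$. This bound is then at most $b/4$, which is less than $K/2$. By continuity it holds for all $t\in(0,1]$.

At $t=1$ we obtain (P1), and (P3) with $\mathcal W_e=\emptyset$. For every pair $e$, (9) and (10) give
$$|\bar G^{\delta_\star}_e|\le\|G_\star\|_{\max}+\tfrac n2L^2(s_\star+1)\|\bar D_1\|_{\max}+n\epsilon\le C_0n\epsilon.$$
This is (P2). Proposition 10 completes the proof. $\square$

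### A.5. Proof of Theorem 5

By Section A.4, the posterior law of $\Theta$ is within $p^{-2}$ of $\mu_{\delta_\star}$. We may therefore work under $\mu_{\delta_\star}$.

Regard $D\in\mathbb M_{\delta_\star}$ as a vector indexed by $\bar\delta_\star$. Then $(\Gamma D)_f=\frac{c_f}2(\Sigma_\star D\Sigma_\star)_f$, so H2 gives $\|\Gamma^{-1}\|_{\infty\to\infty}\le2\Lambda$. Also $\Gamma\preceq L^2I$, so $v_e\ge L^{-2}$. By (9) and (10), on $\mathcal B$,
$$\nabla U(\Theta)=n\Gamma(\Theta-\tilde\Theta)+r(\Theta),\qquad\|r\|_\infty\le C\log p.$$

Fix $e$, and let $\xi=\sqrt{n/v_e}\,(\Theta_e-\tilde\Theta_e)$. Let $h$ be bounded and Lipschitz. Apply Lemma 8 to $h(\xi)$ in each coordinate $f$, multiply by $(\Gamma^{-1})_{ef}$, and sum over $f$. This gives
$$
\big|\sqrt{nv_e}\,\mathbb E[\xi h(\xi)]-\sqrt{nv_e}\,\mathbb E[h'(\xi)]\big|\le2\Lambda\big(C\log p+p^{-20}\big)\|h\|_\infty.
$$
Fact B5 now gives the total variation bound. The error $p^{-2}$ is absorbed because $n\le p^3$.

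For coverage, let $\tilde\xi=\sqrt{n/v_e}\,(\Theta_{\star,e}-\tilde\Theta_e)$. On $\mathcal E$, the posterior distribution function of $\Theta_e$, evaluated at $\Theta_{\star,e}$, is within $C\log p/\sqrt n$ of the standard normal distribution function at $\tilde\xi$.

The variable $\tilde\xi$ is a standardized sum of $n$ independent copies of a centered Gaussian quadratic form. The standardized third absolute moment of such a form is bounded by an absolute constant. The Berry–Esseen theorem and $\mathbb P(\mathcal E^c)\le p^{-2}$ give the claim. $\square$

### A.6. Proof of Corollary 6

Each edge is critical with probability at most $CM\epsilon$, independently of the others.

By H3, a ball of radius $\alpha^{-1}\log(C\log^2p)$ in $\delta_\star$ has at most $V\sqrt C\log p$ vertices. So each edge has at most $\Delta\le C\log p$ potential neighbors.

Let $r=\lceil\log p\rceil$. By Fact B6 and a union bound,
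$$\mathbb P(r_\star\ge r)\le ps_\star\,(3\Delta\cdot CM\epsilon)^r.$$
When $n\ge CM^2\log^3p$ with $C$ large enough, the bracket is at most $\exp(-4)$. The probability is then at most $p^{-2}$. Intersect the complementary event with $\mathcal E$ and apply Theorem 2. $\square$

## Appendix B. Some technical results

**Fact B1** (Prékopa, 1973). If $f(x,y)$ is log-concave, then so is $y\mapsto\int f(x,y)\,\mathrm dx$.

**Fact B2** (Bobkov and Ledoux, 2000, with Herbst's argument). Let $X$ have density proportional to $e^{-\Phi}$ on a convex set, with $\Phi$ $\kappa$-strongly convex. Then every coordinate satisfies $\mathbb P(|X_i-\mathbb EX_i|>t)\le2e^{-\kappa t^2/2}$.

**Fact B3** (Tanaka, 1979). Let $\Phi$ be smooth on a closed cube. The equation $\mathrm dX_t=-\nabla\Phi(X_t)\,\mathrm dt+\sqrt2\,\mathrm dB_t$, with normal reflection at the boundary, has a unique strong solution. The density proportional to $e^{-\Phi}$ is invariant for it.

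**Fact B4** (Applegate and Kannan, 1991; see also Lovász and Vempala, 2006). Let $\Phi$ be convex and $\ell$-Lipschitz on a cube of side $a$ in $\mathbb R^m$, and let $\eta\in(0,1)$. A randomized algorithm can estimate $\int e^{-\Phi}$ within a factor $1\pm\eta$, with probability at least $1-\eta$. It can also sample the normalized density within total variation distance $\eta$. The number of evaluations of $\Phi$ and of arithmetic operations is polynomial in $m$, $\ell a$ and $1/\eta$.

**Fact B5** (Stein's method; Nourdin and Peccati, 2012, Theorem 3.3.1). If $\xi$ has a density, then
$$\|\operatorname{Law}(\xi)-\mathbf N(0,1)\|_{\rm tv}\le\sup_h|\mathbb E[h'(\xi)-\xi h(\xi)]|,$$
where the supremum is over absolutely continuous $h$ with $\|h\|_\infty\le\sqrt{\pi/2}$ and $\|h'\|_\infty\le2$.

**Fact B6** (Borgs et al., 2013). In a graph of maximum degree $\Delta\ge1$, a given vertex belongs to at most $(3\Delta)^r$ connected sets of size $r$.
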